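# A short proof of the Bajpai–Singh arithmeticity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai and Singh proved, by 23 separate matrix computations, that 23 hypergeometric groups in O(3,2) are arithmetic. We give a short proof that can be checked by hand. Its main point is that a Zariski dense integral subgroup of O(3,2) containing a reflection and one long root unipotent is arithmetic. This settles 13 cases with no computation, and six more from a few power series coefficients. The last four take one table row each. The argument also settles four of the seven O(3,2) cases left open by Bajpai and Nitsche.

## 1. Introduction

Let $\Phi_n$ be the $n$-th cyclotomic polynomial. Throughout, $f$ and $g$ are coprime products of cyclotomic polynomials, both of degree five, with $f(0)=-1$ and $g(0)=1$. The *hypergeometric group* $\Gamma(f,g)\subset \mathrm{GL}_5(\mathbb Z)$ is generated by their companion matrices $A$ and $B$. It preserves a nondegenerate symmetric bilinear form $(\ ,\ )$ on $V=\mathbb Q^5$ [BH]. We call a subgroup of $\mathrm O(V)_{\mathbb Z}=\mathrm O(V)\cap \mathrm{GL}_5(\mathbb Z)$ *arithmetic* if it has finite index.

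**Theorem A** (Bajpai–Singh [BS, Theorem 2]). *The group $\Gamma(f,g)$ is arithmetic for each of the following 23 pairs, numbered as in [BS, Table 4].*

| No. | $f/(x-1)$ | $g/(x+1)$ | Proof | No. | $f/(x-1)$ | $g/(x+1)$ | Proof |
|---|---|---|---|---|---|---|---|
| 21 | $\Phi_1^2\Phi_3$ | $\Phi_4^2$ | §4 | 33 | $\Phi_5$ | $\Phi_3^2$ | §4 |
| 22 | $\Phi_1^2\Phi_3$ | $\Phi_4\Phi_6$ | §6 | 34 | $\Phi_5$ | $\Phi_3\Phi_4$ | §6 |
| 23 | $\Phi_1^2\Phi_3$ | $\Phi_6^2$ | §4 | 35 | $\Phi_6^2$ | $\Phi_3^2$ | §4 |
| 24 | $\Phi_1^2\Phi_4$ | $\Phi_6^2$ | §4 | 36 | $\Phi_6^2$ | $\Phi_3\Phi_4$ | §4 |
| 25 | $\Phi_1^2\Phi_6$ | $\Phi_4^2$ | §4 | 37 | $\Phi_6^2$ | $\Phi_4^2$ | §4 |
| 26 | $\Phi_3^2$ | $\Phi_4\Phi_6$ | §4 | 38 | $\Phi_8$ | $\Phi_3^2$ | §4 |
| 27 | $\Phi_3^2$ | $\Phi_8$ | §4 | 39 | $\Phi_8$ | $\Phi_3\Phi_4$ | §5 |
| 28 | $\Phi_3\Phi_4$ | $\Phi_8$ | §5 | 40 | $\Phi_8$ | $\Phi_4^2$ | §4 |
| 29 | $\Phi_3\Phi_4$ | $\Phi_{12}$ | §6 | 41 | $\Phi_{12}$ | $\Phi_3\Phi_4$ | §6 |
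| 30 | $\Phi_3\Phi_6$ | $\Phi_4^2$ | §4 | 42 | $\Phi_{12}$ | $\Phi_5$ | §5 |
| 31 | $\Phi_3\Phi_6$ | $\Phi_8$ | §5 | 43 | $\Phi_{12}$ | $\Phi_8$ | §5 |
| 32 | $\Phi_3\Phi_6$ | $\Phi_{12}$ | §5 | | | | |

### Previous results

The tables of [BS] contain 56 pairs of type O(3,2). Apart from the 23 above, arithmeticity was proved for 11 by Venkataramana [V2], for two by Singh [S], and for one by Bajpai, Singh and Singh [BSS]. Bajpai and Nitsche [BN] proved that 12 are thin, a result they report was also obtained by Filip. They left seven open.

The only proof of Theorem A known to me is the original one. For each pair it computes the invariant form, finds an adapted basis, and exhibits two or three unipotent matrices as words in $A$ and $B$. The words were found by experiment, partly with Maple, and involve exponents as large as 238886400.

### What is new

The proof below uses no explicit matrices and no machine computation. Nineteen cases follow from one criterion, Proposition 3, whose hypothesis we obtain from the factorisations of $f$ and $g$ and, in six cases, a short check. In particular we prove the following.

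**Theorem B.** *If $f$ or $g$ is divisible by $\Phi_3^2$, $\Phi_4^2$ or $\Phi_6^2$, then $\Gamma(f,g)$ is arithmetic.*

This covers 13 cases of Theorem A, eight of Venkataramana's cases, both of Singh's, and the case of [BSS]. It also covers
$$g=\Phi_2\Phi_3^2,\qquad f\in\{\Phi_1^5,\ \Phi_1^3\Phi_4,\ \Phi_1^3\Phi_6,\ \Phi_1\Phi_{10}\}.$$
These are the open cases 1, 4, 5 and 7 of [BN, Table 2]. To my knowledge their arithmeticity is new.

Parts (a) and (b) of Lemma 2, and the method of §6, come from Venkataramana [V2, §4.1]. The description of the form in §3 follows [FMS] and [V2].

Proposition 3 was suggested by the symplectic criterion of Bajpai, Dona and Nitsche [BDN, Lemma 1], which builds on [SV] and asks for two commuting transvections with independent directions. Under the isogeny $\mathrm{Sp}_4\to\mathrm{SO}(3,2)$, transvections become long root unipotents. The observation here is that, given one of them, a reflection supplies the second. Our proof is direct and uses neither that criterion nor the isogeny.

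### Results used without proof

We use two general theorems. Both are also used in [BS].

**Beukers–Heckman** [BH, Proposition 3.3, Theorems 4.3 and 6.5]. *The group $\Gamma(f,g)$ acts irreducibly on $\mathbb C^5$ and preserves a form as above. If it is infinite and primitive, it is Zariski dense in $\mathrm O(V)$.*

Here *primitive* means that the group does not permute the summands of a nontrivial direct sum decomposition of $\mathbb C^5$. Since 5 is prime, an irreducible imprimitive group is monomial, so all its elements are semisimple. Hence **$\Gamma(f,g)$ is Zariski dense as soon as it contains a nontrivial unipotent element.**

**Raghunathan–Venkataramana** ([R], [V1]; see the statement in [V2, §3.1]). *Suppose that $\mathrm{SO}(V)$ has real rank two. Let $U$ and $U^-$ be the unipotent radicals of two opposite proper parabolic $\mathbb Q$-subgroups. Then any subgroup of $\mathrm O(V)_{\mathbb Z}$ containing finite index subgroups of $U(\mathbb Z)$ and $U^-(\mathbb Z)$ is arithmetic.*

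## 2. A criterion for arithmeticity

In this section $V=\mathbb Q^5$ carries any nondegenerate symmetric form, and $\Gamma\subset\mathrm O(V)_{\mathbb Z}$ is any subgroup acting irreducibly. Isotropic vectors are understood to be nonzero. A *root* is a vector $u$ with $(u,u)\ne0$ whose reflection
$$r_u(p)=p-\frac{2(p,u)}{(u,u)}\,u$$
lies in $\Gamma$. The group $\Gamma$ permutes the roots.

We identify $\bigwedge^2V$ with the skew-adjoint endomorphisms of $V$ by
$$(a\wedge b)(p)=(p,a)\,b-(p,b)\,a .$$
For $e$ isotropic and $w\in e^\perp$, the classical *Eichler transformation* is
$$E(e,w)=\exp(e\wedge w):\quad p\longmapsto p+(p,e)\,w-(p,w)\,e-\tfrac12(w,w)(p,e)\,e .$$
Let $U_e$ be the unipotent radical of the stabiliser of the line $\mathbb Qe$ in $\mathrm{SO}(V)$. The map $w\mapsto E(e,w)$ induces an isomorphism from the additive group $e^\perp/\mathbb Qe$ onto $U_e(\mathbb Q)$. Therefore
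$$T(e)=\{w\in e^\perp:\ E(e,kw)\in\Gamma\text{ for some integer }k\ge1\}$$
is a linear subspace of $e^\perp$ containing $e$. Conjugation gives $\gamma T(e)=T(\gamma e)$ for $\gamma\in\Gamma$. In particular, every element of $\Gamma$ that fixes $e$ preserves $T(e)$.

**Lemma 1.** *If $\mathrm{SO}(V)$ has real rank two and $T(e)=e^\perp$ for some isotropic $e$, then $\Gamma$ is arithmetic.*

*Proof.* The group $\Gamma\cap U_e$ has rank three, so it has finite index in $U_e(\mathbb Z)\cong\mathbb Z^3$. The same holds with $\gamma e$ in place of $e$, for any $\gamma\in\Gamma$. By irreducibility we can choose $\gamma$ with $(e,\gamma e)\ne0$. The stabilisers of $\mathbb Qe$ and $\mathbb Q\gamma e$ are then opposite parabolic subgroups, and the Raghunathan–Venkataramana theorem applies. ∎

**Lemma 2.**

(a) *If $u\ne v$ are roots with $(u,u)=(u,v)=(v,v)=2$, then $e=v-u$ is isotropic and $v\in T(e)$.*

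(b) *If a root $u\in e^\perp$ is not orthogonal to $T(e)$, then $u\in T(e)$.*

(c) *If $w\in T(e)$, and $e'$ is an isotropic vector orthogonal to $e$ and $w$, then $e\wedge w$ maps $T(e')$ into itself.*

*Proof.* (a) We have $(e,e)=(e,v)=0$. Expanding the two reflections gives $r_ur_v=E(e,v)$.

(b) Take $w\in T(e)$ with $(w,u)\ne0$. Since $r_u$ fixes $e$, the space $T(e)$ contains $w-r_uw$, which is a nonzero multiple of $u$.

(c) For some $k\geq1$, the unipotent element $E(e,kw)$ lies in $\Gamma$. It fixes $e'$, so it preserves $T(e')$. So does its logarithm $k\,e\wedge w$, which is a polynomial in it. ∎

A *long root unipotent* is an element $E(a,b)$, where $a,b$ is a basis of a totally isotropic plane.

**Proposition 3.** *If $\Gamma$ is Zariski dense in $\mathrm O(V)$ and contains a reflection and a long root unipotent, then $\Gamma$ is arithmetic.*

*Proof.* Let $E(a,b)\in\Gamma$ be a long root unipotent and put $\Pi=\langle a,b\rangle$. Since $\Pi$ is totally isotropic, the real rank is two. For $e,p\in\Pi$, the map $e\wedge p$ is a rational multiple of $a\wedge b$. Hence
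$$\Pi\subset T(e)\quad\text{for every nonzero }e\in\Pi. \tag{1}$$
The same holds for every plane $\gamma\Pi$ with $\gamma\in\Gamma$.

*Step 1: a three-dimensional subspace of some $T(e)$.* By irreducibility the roots span $V$, so some root $u$ is not orthogonal to $\Pi$. Choose a nonzero $e\in\Pi\cap u^\perp$. By (1) and Lemma 2(b),
$$D:=\Pi\oplus\mathbb Qu\subset T(e).$$

*Step 2: a complement to $D$.* The quotient $D/\mathbb Qe$ is a hyperbolic plane, so every isotropic vector of $D$ lies in $\Pi$ or in $r_u\Pi$. Each of the conditions $\gamma\Pi\cap\Pi=0$ and $\gamma\Pi\cap r_u\Pi=0$ defines a Zariski open subset of the connected group $\mathrm{SO}(V)$. Both subsets are nonempty, by Witt's theorem and the equality $\mathrm O(V)=\pm\mathrm{SO}(V)$. By density, some $\gamma\in\Gamma$ satisfies both conditions. Putting $\Pi'=\gamma\Pi$, we get
$$V=D\oplus\Pi'.$$

*Step 3: a four-dimensional $T(e')$.* Since $e$ is orthogonal to $D$, it is not orthogonal to $\Pi'$. Choose a basis $e',q$ of $\Pi'$ with $(e',e)=0$ and $(q,e)=1$. Since $\dim D=3$, there is a nonzero $w\in D$ orthogonal to $\Pi'$. We have $(w,w)\ne0$, because otherwise $\Pi'\oplus\mathbb Qw$ would be totally isotropic of dimension three.

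By (1), $T(e')$ contains $e'$ and $q$. By Lemma 2(c), it then contains
$$(e\wedge w)(q)=w\qquad\text{and}\qquad(e\wedge w)(w)=-(w,w)\,e .$$
The vectors $e',q\in\Pi'$ and $w,e\in D$ are linearly independent. So $T(e')=e'^\perp$, and Lemma 1 applies. ∎

## 3. The roots of a hypergeometric group

From now on $\Gamma=\langle A,B,-1\rangle$. This group contains $\Gamma(f,g)$ with index at most two, so it suffices to prove that $\Gamma$ is arithmetic.

Identify $V$ with the rational polynomials of degree at most four, and let $\ell(p)$ be the coefficient of $x^4$ in $p$. Then
$$Ap=xp-\ell(p)f,\qquad Bp=xp-\ell(p)g .$$
Put $v=(f+g)/x\in V$. We have $\ell(v)=2$ and $Bv=f-g=-Av$, so
$$A^{-1}Bp=p-\ell(p)\,v .$$
This isometry fixes $\ker\ell$ and negates $v$, so $v^\perp=\ker\ell$. Rescale the form so that $(p,v)=\ell(p)$ for all $p$. Then
$$(v,v)=2,\qquad B=Ar_v .$$
Thus $v$ is a root. Proposition 3 and the density statement in §1 now give:

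**Corollary 4.** *If $\Gamma$ contains a long root unipotent, then it is arithmetic.*

For §§5 and 6 we also need some inner products. For $j\in\mathbb Z$ put $v_j=B^jv$, $r_j=r_{v_j}$ and $c_j=(v,v_j)$. Then $c_0=2$, and
$$(v_i,v_j)=c_{|i-j|},\qquad r_iv_j=v_j-c_{|i-j|}\,v_i. \tag{2}$$

For $k\ge1$, the vector $v_k$ is the remainder of $x^{k-1}(f-g)$ modulo $g$. Its $x^4$-coefficient $c_k$ is therefore the coefficient of $x^{-1}$ in the expansion of $x^{k-1}(f-g)/g$ at infinity. In other words,
$$f/g=1+c_1x^{-1}+c_2x^{-2}+\cdots. \tag{3}$$
All values of $c_k$ quoted below come from this long division. Since $f-g$ is invertible modulo $g$, the vectors $v_0,\dots,v_4$ form a basis of $V$.

Call $u\in\Gamma v$ a *twin* of $v$ if $u\ne v$ and $(u,v)=2$. By Lemma 2(a), a twin gives an isotropic vector $e=v-u$ with $v\in T(e)$.

## 4. A repeated quadratic factor: thirteen cases

*Proof of Theorem B.* By hypothesis, some $M\in\{A,B\}$ is the companion matrix of $(x\pm1)h^2$ with $h\in\{\Phi_3,\Phi_4,\Phi_6\}$. The polynomial $x^{12}-1$ is squarefree and divisible by $(x\pm1)h$. Hence $N=M^{12}-1$ has rank two and satisfies $N^2=0$.

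The isometry $1+N$ has inverse $1-N$, so $N$ is skew-adjoint. Having rank two, it equals $a\wedge b$ for some basis $a,b$ of its image. The image is totally isotropic, since $(Np,Nq)=-(p,N^2q)=0$. So $M^{12}=E(a,b)$ is a long root unipotent, and Corollary 4 applies. ∎

This proves Theorem A for Nos. 21, 23–27, 30, 33, 35–38 and 40.

## 5. A factor $\Phi_8$ or $\Phi_{12}$: six cases

**Lemma 5.** *Suppose that $m\in\{\Phi_8,\Phi_{12}\}$ divides $f$ or $g$, and regard $m$ as a vector of $V$. If $v$ has a twin $u$ with $(m,u)=1$, then $\Gamma$ is arithmetic.*

*Proof.* Let $M\in\{A,B\}$ be the companion matrix of $(x\mp1)m$, so that $Mm=\pm m$. Put $J=M^2$ if $m=\Phi_8=x^4+1$. Put $J=M^3$ if $m=\Phi_{12}$, which divides $x^6+1$. In either case the isometry $J^2$ fixes $m$ and acts as $-1$ on the complement $\ker m(M)$. Hence $(m,m)\ne0$ and $-J^2=r_m$, so $m$ is a root.

Put $e=v-u$, so that $v\in T(e)$. Since $(m,v)=\ell(m)=1$, we have $(m,e)=0$. Lemma 2(b) then gives $m\in T(e)$.

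Let $e'=Je$. Since $J^2e=-e$, the vectors $e$ and $e'$ are linearly independent over $\mathbb Q$. They are orthogonal, because
$$(e,e')=(Je,J^2e)=-(e',e).$$
So they span a totally isotropic plane. Since $Jm=\pm m$, we also have $m\in T(e')$. By Lemma 2(c), $T(e')$ contains $(e\wedge m)(m)=-(m,m)e$. Thus $\Gamma$ contains a long root unipotent $E(e',ke)$, and Corollary 4 applies. ∎

**Nos. 28, 31, 32, 43.** Take $m=g/(x+1)$. Then $Bm=-m$, so $(m,v_k)=(-1)^k$.

- In Nos. 31, 32 and 43 we have $c_1=-2$. Take $u=-v_1$.
- In No. 28 we have $c_1=-1$ and $c_2=2$. Take $u=v_2$.

In each case $u$ is a twin with $(m,u)=1$, so Lemma 5 applies.

**Nos. 39, 42.** Take $m=f/(x-1)$. Since $Am=m$ and $B=Ar_v$, we have $(m,v_{k+1})=(m,r_vv_k)=(m,v_k)-c_k$. Hence
$$(m,v_k)=1-(c_0+\dots+c_{k-1}).$$

- In No. 39, $(c_0,\dots,c_8)=(2,-3,3,0,-1,-3,6,-3,-1)$. Thus $(m,v_4)=-1$ and $(m,v_8)=0$. Take $u=-r_4v_8=-v_4-v_8$.
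- In No. 42, $(c_0,\dots,c_5)=(2,-3,3,-1,1,-2)$. Thus $(m,v_5)=-1$. Take $u=-v_5$.

In both cases $(u,v)=2$ and $(m,u)=1$. Also $u\ne v$, since $(u,v_1)$ equals $3$ and $-1$ respectively, whereas $(v,v_1)=-3$. So Lemma 5 applies.

## 6. The last four cases

For each remaining pair, the table gives a twin $u$ of $v$ and two further roots $y,z\in\Gamma v$. The last column is the Gram determinant $\Delta$ of $v,y,z$.

| No. | $c_1,c_2,\dots$ | $u$ | $y$ | $z$ | $(v,y),(v,z),(y,z)$ | $\Delta$ |
|---|---|---|---|---|---|---|
| 22 | $-2,0,0,4,-2,-2,-2$ | $-v_1$ | $r_5v_6=v_6+2v_5$ | $r_{-1}v_4=v_4+2v_{-1}$ | $-6,\ 0,\ -16$ | $-576$ |
| 29 | $-1,3,-4,5$ | $r_1v_2=v_2+v_1$ | $v_{-1}$ | $r_1r_2v_3=v_3+v_2-2v_1$ | $-1,\ 1,\ -5$ | $-36$ |
| 34 | $-2,1,1,-1$ | $-v_1$ | $v_4$ | $r_2v_3=v_3+2v_2$ | $-1,\ 3,\ 0$ | $-12$ |
| 41 | $-3,2,3,-4,-3,8,-3$ | $v_2$ | $v_1$ | $v_7$ | $-3,\ -3,\ 8$ | $-12$ |

In each row, (2) gives the listed inner products, together with
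$$(u,v)=2,\qquad (u,y)=(v,y),\qquad (u,z)=(v,z).$$
For example, in No. 22 we have $(u,y)=-c_5-2c_4=-6$ and $(v,y)=c_6+2c_5=-6$.

Put $e=v-u$. Then $v\in T(e)$ and $y,z\in e^\perp$. Since $(v,y)\ne0$, Lemma 2(b) gives $y\in T(e)$. Since $(v,z)$ and $(y,z)$ are not both zero, it then gives $z\in T(e)$. As $\Delta\ne0$, the vectors $v,y,z$ form a basis of $e^\perp/\mathbb Qe$. Hence $T(e)=e^\perp$.

Finally, $(v,v)>0$ and $\Delta<0$, so the form on $e^\perp/\mathbb Qe$ is indefinite and $\mathrm{SO}(V)$ has real rank two. By Lemma 1, $\Gamma$ is arithmetic. This completes the proof of Theorem A. ∎
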